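# A short proof of the Hastings–Loring theorem on almost commuting matrices, with the sharp exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hastings and Loring proved that three Hermitian matrices that represent the sphere up to an error $\delta$, and have Bott index zero, lie within $\delta^{1/12-o(1)}$ of an exact representation. Their proof and its later improvement rest on a quantitative form of Lin's theorem. We give a short self-contained proof, using only linear algebra and one-variable Fourier analysis, and obtain the optimal bound $C\delta^{1/2}$. Lin's theorem with its optimal exponent is proved along the way.

## 1. Introduction

All matrices are finite and complex, and $\|\cdot\|$ is the operator norm. Hermitian $n\times n$ matrices $H_1,H_2,H_3$ form a *$\delta$-representation of the sphere* if
$$\|[H_r,H_s]\|\le\delta\quad\text{for all } r,s,\qquad \|H_1^2+H_2^2+H_3^2-1\|\le\delta .$$
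Put
$$S=\begin{pmatrix}H_3&H_1-iH_2\\ H_1+iH_2&-H_3\end{pmatrix}.$$
When $S$ is invertible, the *Bott index* of the triple is the number of positive eigenvalues of $S$, minus $n$.

**Theorem.** *There is an absolute constant $C$ with the following property. For every $\delta$-representation $(H_1,H_2,H_3)$ of the sphere with Bott index zero, there are commuting Hermitian matrices $H_1',H_2',H_3'$ with*
$$H_1'^2+H_2'^2+H_3'^2=1,\qquad \|H_r-H_r'\|\le C\sqrt\delta\quad(r=1,2,3).$$

### Previous results

Lin [12] proved that two almost commuting Hermitian contractions are close to commuting ones, uniformly in the dimension. Friis and Rørdam [7] shortened the proof, and Loring [13] proved the corresponding statement for the sphere. These proofs give no rate. Hastings [9] gave a rate in Lin's theorem, and Kachkovskiy and Safarov [11] obtained the optimal rate $C\delta^{1/2}$.

The main theorem of Hastings and Loring [HL, Theorem 1.1] is the Theorem above with the bound $E(1/\delta)\delta^{1/12}$, where $E$ grows more slowly than any power. They pass from the sphere to the cylinder, annulus, disk and square, and then invoke [9]. Invoking [11] instead gives $C\delta^{1/4}$, as recorded by Herrera [10, §2]. This is the best previous bound that I know of.

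In both versions the hard part is the imported theorem. The proof in [11] first dilates to a normal operator. It then removes successive pieces of the planar spectrum of that operator while controlling commutators, using operator Lipschitz functions of normal operators.

### What is new

1. **A short proof that assumes no form of Lin's theorem.** It needs no normal dilation, no surgery on planar spectra and no $C^*$-algebra theory. Sections 2–5 also give a new proof of the matrix case of [11].
2. **The exponent $1/2$ for the sphere.** It is optimal (Section 7). It implies the theorem of [HL], with $E(x)=Cx^{-5/12}$.

The new idea is in Proposition 4. To cut the space along a level set of a Hermitian matrix $X$, we open a spectral gap in $X$ by subtracting a perturbation that almost commutes with a second matrix. Two Hermitian matrices have an invertible difference exactly when their Cayley transforms do. Also, unitaries $W$ and $-W_0$ have an invertible difference as soon as $\|W-W_0\|<2$. So the Cayley transform need not be approximated well: *any fixed error below the trivial bound $2$ is enough*. An error of $3/2$ is easy to achieve, because a rotation through a right angle costs only $\sqrt2$.

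The other ingredients adapt known ideas, and all are proved here.

- Lemma 2 is the classical direct rotation [5].
- Lemma 3 is a version of the decoupling of one-dimensional unitaries of index zero [3, 8]. It is related to the isospectral homotopies of [2, 6].
- Deducing Lin's theorem from cutting projections is due to Davidson [4]; see also [9].
- Step 1 of Section 6 is an exact form of the passage from sphere to cylinder in [HL].

Bols [1] also builds cutting projections by opening a gap with the help of a unitary, but he uses Lin's theorem to do so.

## 2. Two standard lemmas

We write $O(t)$ for a number or matrix whose norm is at most an absolute constant times $t$. The case $\delta=0$ of the Theorem is trivial, so $\delta>0$ throughout. Projections are orthogonal. For a projection $P$, with $P^\perp=1-P$,
$$\|[A,P]\|=\|A-PAP-P^\perp AP^\perp\|=\max\{\|PAP^\perp\|,\|P^\perp AP\|\}\le\|A\|. \tag{1}$$
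Fix a smooth function $g:\mathbb R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$.

Let $Y$ be Hermitian or unitary, and write matrices in an orthonormal eigenbasis of $Y$. A nonzero entry *joins* the eigenvalues belonging to its row and its column. A matrix has *width $\ell$* relative to $Y$ if it only joins eigenvalues at distance less than $\ell$. For unitary $Y$, distance means arc length.

**Lemma 1.**

(a) *If $X$ is Hermitian and $f$ is smooth with compactly supported derivative, then $\|[f(X),A]\|\le C_f\|[X,A]\|$, where $C_f$ depends only on $f$.*

(b) *Let $Y$ be Hermitian or unitary, and let $0<\ell\le1$. There is a linear map $A\mapsto\tilde A$ such that $\tilde A$ has width $\ell$ relative to $Y$ and $\|\tilde A-A\|\le C_0\|[Y,A]\|/\ell$, where $C_0$ is an absolute constant.*

*Proof.* For Hermitian $X$ and unitary $U$, differentiation and telescoping respectively give
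$$\|[e^{itX},A]\|\le|t|\,\|[X,A]\|,\qquad \|[U^m,A]\|\le|m|\,\|[U,A]\|. \tag{2}$$

(a) Write $f'(x)=\int\rho(t)e^{itx}dt$, with $\rho$ a Schwartz function. Then $f(x)=f(0)+\int\rho(t)\frac{e^{itx}-1}{it}\,dt$. By (2) we may take $C_f=\int|\rho|$.

(b) Write $g(x)=\int\kappa(t)e^{itx}dt$. In the Hermitian and unitary cases respectively, put
$$\tilde A=\int \ell\kappa(\ell t)\,e^{itY}Ae^{-itY}dt,\qquad \tilde A=\sum_{m\in\mathbb Z}\ell\kappa(\ell m)\,Y^mAY^{-m}.$$
The first formula multiplies an entry joining $x$ and $y$ by $g((x-y)/\ell)$. By Poisson summation, the second multiplies an entry joining $e^{ix}$ and $e^{iy}$ by $\sum_j g((x-y+2\pi j)/\ell)$. So $\tilde A$ has width $\ell$, and taking $x=y$ shows that the weights have total $1$. Since $\kappa$ is a Schwartz function, their first absolute moment is $O(1/\ell)$. Now apply (2). ∎

**Lemma 2.** *If projections $R,Q$ have equal rank, there is a unitary $u$ with $uRu^*=Q$ and $\|u-1\|\le\sqrt2$.*

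*Proof.* The singular value decomposition gives orthonormal bases $(e_j)$ of $\operatorname{ran}R$ and $(f_j)$ of $\operatorname{ran}Q$ with $\langle e_j,f_k\rangle=0$ for $j\ne k$ and $\langle e_j,f_j\rangle=\cos\theta_j$, where $0\le\theta_j\le\pi/2$. The spaces $\operatorname{span}\{e_j,f_j\}$ are mutually orthogonal. On each, let $u$ be the rotation through $\theta_j$ that takes $e_j$ to $f_j$. Let $u=1$ on the orthogonal complement of their sum. Then $\|u-1\|\le|e^{i\pi/2}-1|=\sqrt2$. ∎

## 3. A crude approximation

**Lemma 3.** *Let $F$ be Hermitian and $U$ unitary, with $\|[F,U]\|\le\delta$. There are commuting unitaries $U_0,W_0$ with*
$$\|U-U_0\|=O(\delta),\qquad \|e^{iF}-W_0\|\le\tfrac32 .$$

*Proof.* Put $\varepsilon=1/200$ and $\ell=C_0\delta/\varepsilon$. If $\ell>1/10$, take $U_0=1$ and $W_0=e^{iF}$.

Otherwise, divide the circle into an even number of equal half-open *arcs*, of length between $4\ell$ and $8\ell$. Define $U_0$ by moving each eigenvalue of $U$ to the midpoint of its arc. Then $\|U-U_0\|\le4\ell=O(\delta)$. It remains to find a $W_0$ that is block diagonal with respect to the arcs.

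Colour the arcs alternately black and white, and let $Q$ be the spectral projection of $U$ for the black arcs. The midpoints of the arcs divide the circle into half-open *cells*, each centred at an endpoint of an arc. Let $\mathcal B$ be the algebra of matrices that are block diagonal with respect to the cells. It contains $Q$.

For $0\le t\le1$, Lemma 1(b) and (2) give matrices $T_t$ of width $\ell$ relative to $U$, with $\|T_t-e^{itF}\|\le\varepsilon$. They depend continuously on $t$, and $T_0=1$. The commutator $[T_t,Q]$ only joins points of opposite colours at distance less than $\ell$, so both points are within $\ell$ of the same endpoint. Hence $[T_t,Q]T_t^*$ only joins points at distance less than $2\ell$ from the same endpoint, and
$$M_t:=Q+\operatorname{Re}\big([T_t,Q]T_t^*\big)\in\mathcal B .$$
Compare $M_t$ with the projection
$$Q_t:=e^{itF}Qe^{-itF}=Q+[e^{itF},Q]e^{-itF}.$$
By (1), $\|M_t-Q_t\|\le\varepsilon+(1+\varepsilon)\varepsilon\le3\varepsilon$. So the spectrum of $M_t$ is within $3\varepsilon$ of $\{0,1\}$. The projections $R_t=1_{(1/2,\infty)}(M_t)\in\mathcal B$ therefore depend continuously on $t$ and satisfy $\|R_t-Q_t\|\le6\varepsilon$.

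Since $R_0=Q$, continuity shows that $R_1$ and $Q$ have equal rank in each cell. Applying Lemma 2 in each cell gives a unitary $u\in\mathcal B$ with $uR_1u^*=Q$ and $\|u-1\|\le\sqrt2$. Then
$$\|[ue^{iF},Q]\|=\|uQ_1u^*-Q\|=\|Q_1-R_1\|\le6\varepsilon .$$
By (1), the matrix
$$D=Q\,uT_1\,Q+Q^\perp\, uT_1\,Q^\perp$$
is within $7\varepsilon$ of the unitary $ue^{iF}$.

As $u\in\mathcal B$ and $T_1$ has width $\ell$, the product $uT_1$ only joins points in the same arc or in adjacent arcs. Adjacent arcs have opposite colours, so $D$ is block diagonal with respect to the arcs. Its singular values are within $7\varepsilon$ of $1$. Thus $W_0=D(D^*D)^{-1/2}$ is a block diagonal unitary within $7\varepsilon$ of $D$, and
$$\|e^{iF}-W_0\|\le\|1-u\|+14\varepsilon\le\sqrt2+0.07<\tfrac32 .\qquad∎$$

## 4. The cut

**Proposition 4.** *Let $X$ be Hermitian and let $Y$ be unitary or Hermitian, with $\|[X,Y]\|\le\delta$. There is a projection $P$ with*
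$$1_{[1,\infty)}(X)\le P\le1_{(-1,\infty)}(X),\qquad [P,Y]=O(\delta).$$

Such a $P$ equals $1$ on the spectral subspace $X\ge1$ and equals $0$ on the spectral subspace $X\le-1$. So by (1), for every function $f$,
$$\|[P,f(X)]\|\le\sup_{|x|<1}|f(x)-f(0)| . \tag{3}$$

*Proof.* First let $Y=U$ be unitary.

**The perturbation.** The function $g(x)^2+ix$ has nonnegative real part and modulus at least $\frac12$. Hence $\phi(x)=2\arg(g(x)^2+ix)$ is smooth, and it equals $\pm\pi$ for $\pm x\ge1$. Put
$$G=g(X),\qquad Z=G^2+iX,\qquad W=e^{i\phi(X)},$$
so that $Z^*W=Z$. By Lemma 1(a), $[G,U]$ and $[\phi(X),U]$ are $O(\delta)$. Lemma 3 gives commuting unitaries $U_0,W_0$ with $U-U_0=O(\delta)$ and $\|W-W_0\|\le\frac32$.

Every point of the unit circle is within $2\arctan\frac18<\frac14$ of a point $(1+iv)/(1-iv)$ with $v\in[-8,8]$. Apply this to each eigenvalue of $-W_0$. We obtain a Hermitian matrix $V$, which is a function of $W_0$, with
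$$\|V\|\le8,\qquad \|W_0+\Omega\|\le\tfrac14,\qquad\text{where }\ \Omega=(1+iV)(1-iV)^{-1}.$$
Since $V$ commutes with $U_0$, we have $[V,U]=O(\delta)$. The Hermitian matrix
$$K=X-GVG$$
therefore satisfies $[K,U]=O(\delta)$.

**The gap.** Write $W-\Omega=2W-(W-W_0)-(W_0+\Omega)$. This shows that the least singular value of $W-\Omega$ is at least $2-\frac32-\frac14=\frac14$. Next,
$$Z^*(W-\Omega)(1-iV)=Z(1-iV)-Z^*(1+iV)=2i\,(X-G^2V).$$
The three factors on the left have least singular values at least $\frac12$, $\frac14$ and $1$. So $X-G^2V$ has no eigenvalue of modulus less than $\frac1{16}$.

Neither does $K$. Indeed, suppose that $K\psi=\lambda\psi$ with $|\lambda|<\frac1{16}$. Then
$$(X-G^2V)G\psi=GK\psi=\lambda G\psi ,$$
so $G\psi=0$. It follows that $X\psi=K\psi=\lambda\psi$, and hence $\psi=g(\lambda)\psi=G\psi=0$.

**The projection.** Let $P=1_{(0,\infty)}(K)$. Then $P=f(K)$ for a fixed smooth $f$ that equals $0$ on $(-\infty,-\frac1{16}]$ and $1$ on $[\frac1{16},\infty)$. Lemma 1(a) gives $[P,U]=O(\delta)$.

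An eigenvector of $X$ whose eigenvalue lies outside $(-1,1)$ is annihilated by $G$. It is therefore an eigenvector of $K$ with the same eigenvalue. This proves the two inequalities for $P$.

**Hermitian $Y$.** Choose $t>0$ with $t\|Y\|^2\le\delta$, and put $U=e^{itY}$. By (2), $\|[X,U]\|\le t\delta$, so the unitary case gives a $P$ with $[P,U]=O(t\delta)$. Since $U=1+itY+O(t\delta)$, we get $[P,Y]=O(\delta)$. ∎

## 5. Two Hermitian matrices

**Corollary 5** (Lin's theorem with the rate of [11]). *If $X,Y$ are Hermitian and $\|[X,Y]\|\le\delta$, there are commuting Hermitian matrices $X'=X+O(\sqrt\delta)$ and $Y'=Y+O(\sqrt\delta)$.*

*Proof.* Dividing $X$ and $Y$ by $\sqrt\delta$, we may assume $\delta=1$. For each $k\in\mathbb Z$, apply Proposition 4 to $X-3k$ and $Y$, obtaining a projection $P_k$. Then $[P_k,Y]=O(1)$, and $\|[P_k,X]\|\le1$ by (3).

As $k$ increases, the $P_k$ decrease from $1$ to $0$. So the matrices $E_k=P_k-P_{k+1}$ are mutually orthogonal projections with sum $1$, and
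$$E_k\le 1_{(3k-1,\,3k+4)}(X). \tag{4}$$
Put $\Phi(A)=\sum_kE_kAE_k$. The map $\Phi$ does not increase norms.

Suppose that $T$ has width $1$ relative to $X$. By (4), $E_jTE_k=0$ when $|j-k|\ge2$. Hence
$$\|T-\Phi(T)\|\le\Big\|\sum_kE_{k-1}TE_k\Big\|+\Big\|\sum_kE_kTE_{k-1}\Big\|\le2\max_k\|[T,P_k]\| .$$
For the last inequality, the norm of each sum is the largest norm of its terms, and (1) applies because $E_k\le P_k$ and $E_{k-1}\le P_k^\perp$.

Apply this estimate to $T=X$, and to the matrix $T=\tilde Y=Y+O(1)$ of width $1$ relative to $X$ given by Lemma 1(b). We obtain $\Phi(X)=X+O(1)$ and $\Phi(Y)=Y+O(1)$. Now take
$$X'=\sum_k3k\,E_k,\qquad Y'=\Phi(Y).$$
These matrices commute, and $\|X'-\Phi(X)\|\le4$ by (4). ∎

## 6. Proof of the Theorem

If $\delta>\frac1{16}$, the triple $(0,0,1)$ works, because $\|H_r\|\le\sqrt{1+\delta}$. So assume $\delta\le\frac1{16}$. We cut the sphere along the equator and project each half to the plane.

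**Step 1: the index provides a longitude.** Expanding the square gives $\|S^2-1\|\le4\delta$. Since $|x-\operatorname{sgn}x|\le|x^2-1|$, it follows that $\|S-\operatorname{sgn}S\|\le4\delta$. Write
$$\operatorname{sgn}S=\begin{pmatrix}a&b^*\\ b&-d\end{pmatrix}.$$
Then $a$ and $d$ are Hermitian and within $4\delta$ of $H_3$, and $b$ is within $4\delta$ of $H_1+iH_2$. The identity $(\operatorname{sgn}S)^2=1$ says that
$$b^*b=1-a^2,\qquad bb^*=1-d^2,\qquad ba=db .$$
So $a$ and $d$ are contractions. Moreover, for $|\lambda|<1$, the map $b/\sqrt{1-\lambda^2}$ is unitary from $\ker(a-\lambda)$ onto $\ker(d-\lambda)$, with inverse $b^*/\sqrt{1-\lambda^2}$.

The matrices $a$ and $d$ have equal size. They also have equal trace, because the Bott index is zero. Hence each of the remaining eigenvalues, $1$ and $-1$, has the same multiplicity for $a$ as for $d$. Choose any unitary maps between these eigenspaces, and note that $b$ vanishes on $\ker(a\mp1)$. Together, all these maps form a unitary $U$ with
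$$Ua=dU,\qquad b=U\sqrt{1-a^2}.$$
In particular, $\|[U,a]\|=\|d-a\|\le8\delta$.

**Step 2: cut along the equator.** Apply Proposition 4 to $X=a/\sqrt\delta$ and $U$. It gives a projection $P$ with $[P,U]=O(\sqrt\delta)$. By (3), the commutators of $P$ with $a$ and with $\sqrt{1-a^2}$ are also $O(\sqrt\delta)$. Hence $[P,b]=O(\sqrt\delta)$, and
$$[P,H_r]=O(\sqrt\delta)\qquad(r=1,2,3).$$
By (1), it suffices to approximate the compressions of the triple to $\operatorname{ran}P$ and to $\operatorname{ran}P^\perp$ separately.

Let $h_r$ be the compression of $H_r$ to $\operatorname{ran}P$. The error made in compressing a product is quadratic:
$$PH_rH_sP-(PH_rP)(PH_sP)=(PH_rP^\perp)(P^\perp H_sP)=O(\delta).$$
So $(h_1,h_2,h_3)$ is an $O(\delta)$-representation of the sphere. Since $P\le1_{(-\sqrt\delta,\infty)}(a)$, we also have
$$h_3\ge-\sqrt\delta-4\delta\ge-\tfrac12 .$$
The same statements hold on $\operatorname{ran}P^\perp$ after changing the sign of $H_3$. It is therefore enough to treat $(h_1,h_2,h_3)$.

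**Step 3: stereographic projection.** Put
$$\mu=(1+h_3)^{-1},\qquad z=(h_1+ih_2)\mu .$$
Then $\|\mu\|\le2$ and $[\mu,h_r]=\mu[h_r,h_3]\mu=O(\delta)$. Reordering factors, we find that both $z^*z$ and $zz^*$ are of the form
$$(h_1^2+h_2^2)\mu^2+O(\delta)=(1-h_3^2)\mu^2+O(\delta)=2\mu-1+O(\delta).$$
Thus $2i[\operatorname{Re}z,\operatorname{Im}z]=[z^*,z]=O(\delta)$. Corollary 5 gives a normal matrix $w=z+O(\sqrt\delta)$.

Define Hermitian matrices $h_r'$ by inverse stereographic projection:
$$\nu=2(1+w^*w)^{-1},\qquad h_1'+ih_2'=w\nu,\qquad h_3'=\nu-1 .$$
They are functions of the normal matrix $w$, so they commute. Their squares sum to $w^*w\,\nu^2+(\nu-1)^2=1$.

Finally, $\|\nu\|\le2$ and $\nu^{-1}=\frac12(1+w^*w)=\mu+O(\sqrt\delta)$. Therefore
$$h_3'-h_3=\nu-\mu^{-1}=\nu(\mu-\nu^{-1})\mu^{-1}=O(\sqrt\delta),$$
and
$$h_1'+ih_2'=w\nu=z\mu^{-1}+O(\sqrt\delta)=h_1+ih_2+O(\sqrt\delta).$$
Taking Hermitian and anti-Hermitian parts completes the proof. ∎

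## 7. The exponent is optimal

Let $\sigma_1,\sigma_2$ be the first two Pauli matrices. For $t>0$, the triple $(H_1,H_2,H_3)=(t\sigma_1,t\sigma_2,1)$ is a $\delta$-representation with $\delta=2t^2$. The diagonal blocks of $S$ are $1$ and $-1$. So $S$ has two positive and two negative eigenvalues, and the Bott index is zero.

Suppose that commuting Hermitian matrices $H_1',H_2'$ are within $\eta$ of $H_1,H_2$. In a common unit eigenvector $\psi$ of $H_1'$ and $H_2'$, each of $H_1,H_2$ has variance at most $\eta^2$. The two variances sum to
$$t^2\big(2-\langle\psi,\sigma_1\psi\rangle^2-\langle\psi,\sigma_2\psi\rangle^2\big)\ge t^2 .$$
Hence $\eta\ge t/\sqrt2=\frac12\sqrt\delta$.
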